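# A Minimum-Energy Proof of the Power Scaling Law for Massive MIMO Wireless Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Neyman-Pearson (NP) detection of a Gaussian signal in a sensor network whose nodes amplify and forward their measurements over Rayleigh fading channels to a fusion center with $M$ antennas. Jiang, Chen, Swindlehurst and López-Salcedo showed that the optimal detection probability is asymptotically preserved when the sensor powers are scaled by $1/M$. We give a short, self-contained proof that uses no matrix inversion lemma, determinant or eigendecomposition. Detection performance is determined by the least energy that the noise needs in order to imitate the signal, and for large $M$ this energy splits into one scalar quadratic per sensor. The resulting estimate is uniform in the sensor gains, so it covers silent sensors and gains that are optimized for each channel realization. The companion results on single-antenna reception, estimation and energy detection are also derived.

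## I. Introduction

### A. Background

A large receive array lets the transmitters in a wireless network save power. In a cellular uplink with known channels, each user can scale its power by $1/M$ and retain its rate, because the channel vectors become nearly orthogonal as the number $M$ of antennas grows [1]. Jiang *et al.* [2, Theorem 1] established the corresponding law for NP detection in an amplify-and-forward sensor network with a multi-antenna fusion center (FC), following a conference version [3]. Near-orthogonality has since been applied to the estimation of correlated sources [4] and to wirelessly powered sensors [5].

The proof in [2] has two stages. The first expresses the detection probability through a signal-to-noise ratio (SNR) $g$, a quantity that also appears in [6]. This takes a determinant identity, the matrix inversion lemma and an eigendecomposition. The second stage applies the inversion lemma again, assuming that all gains are nonzero, and then simplifies the limit of a difference of two matrix expressions. The large-$M$ arguments in [3] and [5, Proposition 1] rely on the same lemma. Other inverse identities can shorten the second stage, but they leave the first in place.

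### B. Contributions

In this paper, both stages are derived from one description of $g$ as a minimum. The contributions are as follows.

(1) We prove the $1/M$ law, including the explicit limit found in [2]. One orthogonal projection gives both the detection probability and the minimum formula for $g$. The channel enters that formula only through a squared norm, and the proof ends by completing a scalar square.

(2) The same argument bounds the relative error in $g$ for every $M$ and every gain vector. This justifies exchanging the limit in $M$ with the optimization over the gains, a step that is taken without proof in [2].

(3) We obtain the low- and high-power bounds of [2] from the same minimum, without solving the single-antenna design problem. For completeness, we also give a condensed form of the calculation in [2] for the energy detector.

The underlying principle is classical. A minimum over decompositions describes the norm associated with a sum of kernels [7] and the parallel sum of matrices [8], and the role of such norms in Gaussian detection is developed in [9]. Our contribution is to apply it to this scaling law. None of the results of [2]–[9] is assumed in the proofs.

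### C. Organization

Section II gives the model and the minimum formula. Section III proves the scaling law and its consequences, Section IV treats the energy detector, and Section V concludes. The complete proof of the main theorem consists of Appendix A and Section III-A.

We write $(\cdot)^H$ for the conjugate transpose, $\mathbf 1$ for the all-ones vector and $\mathcal{CN}$ for the circular complex Gaussian distribution. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix.

## II. Signal Model and Neyman-Pearson Detector

Each of $N$ sensors observes $\theta+v_i$ and transmits it with a complex gain $a_i$ over a channel $\mathbf h_i\in\mathbb C^M$. The FC receives

$$\mathbf y=\mathbf H\mathbf a\,\theta+\mathbf H\mathbf D\mathbf v+\mathbf n, \tag{1}$$

where $\mathbf H=[\mathbf h_1\cdots\mathbf h_N]$ and $\mathbf D=\mathrm{diag}\{a_1,\dots,a_N\}$. Under $\mathcal H_0$ we have $\theta=0$, and under $\mathcal H_1$ we have $\theta\sim\mathcal{CN}(0,\sigma_\theta^2)$. The noises are $\mathbf v\sim\mathcal{CN}(\mathbf 0,\mathbf V)$, with $\mathbf V=\mathrm{diag}\{\sigma_{v,1}^2,\dots,\sigma_{v,N}^2\}$, and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\sigma_n^2\mathbf I_M)$. All variances are positive, and $\theta,\mathbf v,\mathbf n,\mathbf H$ are independent.

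The FC knows $\mathbf H$ and $\mathbf a$. Performance is evaluated conditionally on $\mathbf H$, so the gains may depend on the channel. Fix $0<\epsilon<1$, and let $P_D(\mathbf a)$ be the largest detection probability of any test whose false alarm probability is at most $\epsilon$.

Noise alone can reproduce the signature $\mathbf H\mathbf a$. If the sensor noise takes a value $\mathbf t\in\mathbb C^N$, the receiver noise must supply the remainder $\mathbf H(\mathbf a-\mathbf D\mathbf t)$. In units of the noise variances, the energy required is

$$J(\mathbf t)=\sum_{i=1}^N\frac{|t_i|^2}{\sigma_{v,i}^2}+\frac1{\sigma_n^2}\Big\|\sum_{i=1}^N a_i(1-t_i)\mathbf h_i\Big\|^2 . \tag{2}$$

The following lemma shows that the cheapest imitation determines the performance.

**Lemma 1.** *For every $\mathbf H$ and $\mathbf a$, the minimum $g(\mathbf a)=\min_{\mathbf t}J(\mathbf t)$ is attained, and*

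$$P_D(\mathbf a)=\Phi(g(\mathbf a)),\qquad\text{where }\ \Phi(x)=\epsilon^{1/(1+\sigma_\theta^2x)} . \tag{3}$$

*Proof:* See Appendix A. ∎

The function $\Phi$ is continuous and strictly increasing. Taking $\mathbf t=\mathbf 1$ shows that $0\le g(\mathbf a)\le S$, where $S=\sum_i\sigma_{v,i}^{-2}$.

## III. Neyman-Pearson Detector Optimization and Analysis

### A. Energy Efficiency

Under Rayleigh fading, $\mathbf h_i=d_i^{-\alpha/2}\tilde{\mathbf h}_i$, where $d_i>0$ is the distance to the FC and $\alpha$ is the path loss exponent. The matrix $\tilde{\mathbf H}=[\tilde{\mathbf h}_1\cdots\tilde{\mathbf h}_N]$ has independent $\mathcal{CN}(0,1)$ entries. The number $N$ is fixed, and each added antenna appends a row. Define

$$p_i=M|a_i|^2,\qquad \bar g(\mathbf p)=\sum_{i=1}^N\frac{p_i}{\sigma_n^2d_i^\alpha+\sigma_{v,i}^2p_i},\qquad \delta_M=\Big\|\tfrac1M\tilde{\mathbf H}^H\tilde{\mathbf H}-\mathbf I_N\Big\|. \tag{4}$$

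**Theorem 1.** *For every $M$ and every $\mathbf a\in\mathbb C^N$,*

$$|g(\mathbf a)-\bar g(\mathbf p)|\le\delta_M\,\bar g(\mathbf p). \tag{5}$$

*Almost surely, as $M\to\infty$, we have $\delta_M\to0$ and*

$$\sup_{\mathbf a\in\mathbb C^N}\big|P_D(\mathbf a)-\Phi(\bar g(\mathbf p))\big|\to0 . \tag{6}$$

*In particular, if $|a_i|^2=P_i/M$ for constants $P_i\ge0$, then $P_D$ converges almost surely to the constant $\Phi(\bar g(P_1,\dots,P_N))$, whatever the phases of the gains.*

*Proof:* By the definition of $\delta_M$, the squared norm $\|\tilde{\mathbf H}\mathbf c\|^2$ lies between $(1\pm\delta_M)M\|\mathbf c\|^2$ for every $\mathbf c$. Taking $c_i=a_i(1-t_i)d_i^{-\alpha/2}$ shows that $J(\mathbf t)$ lies between $(1\pm\delta_M)\bar J(\mathbf t)$, where

$$\bar J(\mathbf t)=\sum_{i=1}^N\left(\frac{|t_i|^2}{\sigma_{v,i}^2}+\frac{p_i\,|1-t_i|^2}{\sigma_n^2d_i^\alpha}\right).$$

Each term involves a single variable. For $r>0$ and $s\ge0$,

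$$r|t|^2+s|1-t|^2=\frac{rs}{r+s}+(r+s)\Big|t-\frac{s}{r+s}\Big|^2, \tag{7}$$

so $\min\bar J=\bar g(\mathbf p)$. Taking minima over $\mathbf t$ gives (5), the lower bound being trivial when $\delta_M\ge1$.

Each entry of $\tilde{\mathbf H}^H\tilde{\mathbf H}/M$ is an average of $M$ independent, identically distributed variables, with mean $1$ on the diagonal and $0$ elsewhere. Hence $\delta_M\to0$ almost surely, by the strong law of large numbers. Since $g$ and $\bar g$ take values in $[0,S]$, where $\Phi$ is uniformly continuous, (3) and (5) give (6). ∎

The conclusion also holds if the channel is redrawn for each $M$. The entries of $\tilde{\mathbf H}^H\tilde{\mathbf H}/M-\mathbf I_N$ have fourth moments of order $M^{-2}$, so Markov's inequality and the Borel-Cantelli lemma again give $\delta_M\to0$ almost surely.

### B. Sensor Gain Optimization

Because (6) is uniform in $\mathbf a$, it passes directly to the optimized detector. For any nonempty set $\mathcal P\subseteq[0,\infty)^N$, almost surely,

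$$\lim_{M\to\infty}\ \sup_{\mathbf a:\,\mathbf p\in\mathcal P}P_D(\mathbf a)=\sup_{\mathbf p\in\mathcal P}\Phi(\bar g(\mathbf p)). \tag{8}$$

Thus the scaling law holds for the best channel-dependent gains under sum or individual power constraints. The rate $1/M$ is sharp: if $M\|\mathbf a\|^2\to0$, then $\bar g\to0$ and $P_D\to\epsilon$.

For the sum constraint $\|\mathbf a\|^2=P_0/M$ with $P_0>0$, the right side of (8) is attained by the water-filling allocation of [2],

$$p_i^*=\sigma_{v,i}^{-2}\max\{\nu\sqrt{\kappa_i}-\kappa_i,\,0\},\qquad \kappa_i=\sigma_n^2d_i^\alpha,$$

where $\nu>0$ is chosen so that $\sum_ip_i^*=P_0$. Indeed, $\bar g$ is concave, and its partial derivative $\kappa_i/(\kappa_i+\sigma_{v,i}^2p_i^*)^2$ equals $\nu^{-2}$ when $p_i^*>0$ and is at most $\nu^{-2}$ otherwise.

### C. Single-Antenna FC

Let $P_D^*$ be the supremum of $P_D(\mathbf a)$ over $\|\mathbf a\|^2=P$. Let $P_D^s$ be the same quantity when only the first antenna is used, and let $\mathbf h=[h_1\cdots h_N]^T$ be the channel to that antenna.

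**Theorem 2.** *If $P=\frac{1}{2M}\sum_i\sigma_n^2d_i^\alpha/\sigma_{v,i}^2$, then almost surely*

$$\lim_{M\to\infty}P_D^*\ge\Phi(S/3),\qquad \epsilon<P_D^s<\epsilon^{1/(1+\zeta)}, \tag{9}$$

*where $\zeta=\sigma_\theta^2P\|\mathbf h\|^2/\sigma_n^2\to0$ in probability. If instead $P\to\infty$, then almost surely both $P_D^*$ and $P_D^s$ increase to $\Phi(S)$ from below, uniformly in $M$.*

*Proof:* See Appendix B. ∎

This is the result proved for Theorem 2 of [2]. The statement there is written with $P=O(1/M)$ and a strict first inequality, while its proof uses the budget above and gives the weak inequality. Appendix B shows that the inequality is strict exactly when the $d_i^\alpha$ are not all equal.

### D. LMMSE Estimation

The projection used for Lemma 1 also gives the error of the linear minimum mean squared error (LMMSE) estimator.

**Corollary 1.** *Under $\mathcal H_1$, the LMMSE estimator of $\theta$ has mean squared error $1/(\sigma_\theta^{-2}+g(\mathbf a))$. Almost surely, its difference from $1/(\sigma_\theta^{-2}+\bar g(\mathbf p))$ tends to zero uniformly in $\mathbf a$.*

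*Proof:* By (12) in Appendix A, $\mathbf y$ is linearly equivalent to $z_1=\sqrt g\,\theta+w_1$ together with variables independent of $(\theta,z_1)$. The error in estimating $\theta$ from $z_1$ is $\sigma_\theta^2/(1+\sigma_\theta^2g)$. Now apply (5). ∎

## IV. Energy Detector Analysis

An FC without channel knowledge can threshold the statistic $T=\|\mathbf y\|^2/M$. Its quality is measured in [2] by the deflection

$$D(T)=\frac{(\mathbb E\{T|\mathcal H_1\}-\mathbb E\{T|\mathcal H_0\})^2}{\mathrm{Var}\{T|\mathcal H_0\}},$$

with moments conditioned on $\mathbf H$. The appropriate power scaling is now $1/\sqrt M$.

**Theorem 3.** *If $|a_i|^2=P_i/\sqrt M$ for constants $P_i\ge0$, then almost surely*

$$\lim_{M\to\infty}D(T)=\frac{\sigma_\theta^4\big(\sum_iP_id_i^{-\alpha}\big)^2}{\sigma_n^4+\sum_i\sigma_{v,i}^4P_i^2d_i^{-2\alpha}} . \tag{10}$$

*Proof:* See Appendix C. ∎

## V. Conclusion

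We have derived the $1/M$ power scaling law by writing the SNR as the least noise energy that reproduces the signal. Near-orthogonality of the channels changes this energy by a vanishing relative amount, simultaneously for all gains, and leaves $N$ separate scalar problems. The limit for fixed gains, the limit for optimized gains and the estimation result all follow from this one comparison.

## Appendix A: Proof of Lemma 1

Write the total noise in (1) as $\mathbf A\boldsymbol\xi$, where

$$\mathbf A=[\,\mathbf H\mathbf D\mathbf V^{1/2}\ \ \ \sigma_n\mathbf I_M\,],\qquad \boldsymbol\xi=\begin{bmatrix}\mathbf V^{-1/2}\mathbf v\\ \mathbf n/\sigma_n\end{bmatrix}\sim\mathcal{CN}(\mathbf 0,\mathbf I_{N+M}).$$

The solutions of $\mathbf A\mathbf e=\mathbf H\mathbf a$ are exactly the vectors

$$\mathbf e=\begin{bmatrix}\mathbf V^{-1/2}\mathbf t\\ \mathbf H(\mathbf a-\mathbf D\mathbf t)/\sigma_n\end{bmatrix},\qquad\mathbf t\in\mathbb C^N,$$

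and they satisfy $\|\mathbf e\|^2=J(\mathbf t)$. Let $\mathbf e$ be the shortest vector in this affine space. Then $\|\mathbf e\|^2=g$, $\mathbf e\perp\ker\mathbf A$, and

$$\mathbf y=\mathbf A(\boldsymbol\xi+\theta\mathbf e). \tag{11}$$

Choose an orthonormal basis $\mathbf q_1,\dots,\mathbf q_M$ of $(\ker\mathbf A)^\perp$ with $\mathbf e=\sqrt g\,\mathbf q_1$. Since $\mathbf A$ is one-to-one on this subspace, observing $\mathbf y$ is equivalent to observing the coordinates $z_k=\mathbf q_k^H(\boldsymbol\xi+\theta\mathbf e)$. These are

$$z_1=\sqrt g\,\theta+w_1,\qquad z_k=w_k\quad(k\ge2), \tag{12}$$

where the $w_k=\mathbf q_k^H\boldsymbol\xi$ are independent $\mathcal{CN}(0,1)$ variables, independent of $\theta$.

Only $z_1$ enters the likelihood ratio, which is a nondecreasing function of $|z_1|^2$. This statistic is exponential, with mean $1$ under $\mathcal H_0$ and mean $1+\sigma_\theta^2g$ under $\mathcal H_1$. The test $|z_1|^2>\ln(1/\epsilon)$ therefore has false alarm probability $\epsilon$ and detection probability $\Phi(g)$. It is optimal by the Neyman-Pearson lemma, which states that a likelihood ratio test is most powerful among all tests with no larger false alarm probability. ∎

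Although the proof does not need it, our $g$ is the SNR defined in [2]. Let $\mathbf C_w=\mathbf A\mathbf A^H$ be the noise covariance. The vector $\mathbf A^H\mathbf C_w^{-1}\mathbf H\mathbf a$ solves $\mathbf A\mathbf e=\mathbf H\mathbf a$ and is orthogonal to $\ker\mathbf A$. It is thus the shortest solution, and $g=\mathbf a^H\mathbf H^H\mathbf C_w^{-1}\mathbf H\mathbf a$.

## Appendix B: Proof of Theorem 2

The allocation $p_i=\kappa_i/(2\sigma_{v,i}^2)$ meets the stated budget and gives $\bar g=S/3$, so (8) yields the first inequality in (9). At this allocation every $p_i$ is positive and $\partial\bar g/\partial p_i=4/(9\kappa_i)$. By concavity, it is optimal exactly when all $\kappa_i$ are equal.

For the upper bounds, put $K=P\|\mathbf H\|^2/\sigma_n^2$, which is almost surely positive. Then $J(\tau\mathbf 1)\le S|\tau|^2+K|1-\tau|^2$, and (7) gives

$$\sup_{\|\mathbf a\|^2=P}g(\mathbf a)\le\frac{SK}{S+K}<\min\{S,K\}.$$

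Hence $P_D^*<\Phi(S)$. With one antenna, $\sigma_\theta^2K=\zeta$, so $P_D^s<\epsilon^{1/(1+\zeta)}$. Under the stated budget $\zeta$ is a constant multiple of $\|\mathbf h\|^2/M$, which tends to zero in probability.

For the lower bounds, note that (2) cannot decrease when $\mathbf a$ is scaled up or an antenna is added. Thus $P_D^s\le P_D^*$, and both are nondecreasing in $P$. With one antenna, almost surely all $h_i\ne0$. Take $a_i=\rho/(\sigma_{v,i}^2h_i)$, with $\rho>0$ chosen so that $\|\mathbf a\|^2=P$. Set $\tau=S^{-1}\sum_it_i/\sigma_{v,i}^2$ and $L=\rho^2S^2/\sigma_n^2$. The Cauchy-Schwarz inequality and (7) give

$$J(\mathbf t)\ge S|\tau|^2+L|1-\tau|^2\ge\frac{SL}{S+L}.$$

The last expression is positive, does not depend on $M$, and tends to $S$ as $P\to\infty$. This proves $P_D^s>\epsilon$ and the high-power claim. ∎

## Appendix C: Proof of Theorem 3

Under $\mathcal H_0$, $\|\mathbf y\|^2$ is a sum of independent exponential variables whose means are the eigenvalues of

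$$\mathbf C_w=\sigma_n^2\mathbf I_M+\sum_i\sigma_{v,i}^2|a_i|^2\mathbf h_i\mathbf h_i^H .$$

Its variance is therefore $\mathrm{tr}(\mathbf C_w^2)$. Under $\mathcal H_1$ its mean is larger by $\sigma_\theta^2\|\mathbf H\mathbf a\|^2$. With $G_{ij}=(a_i\mathbf h_i)^H(a_j\mathbf h_j)/\sqrt M$, expanding the trace gives

$$D(T)=\frac{\sigma_\theta^4\big(\sum_{i,j}G_{ij}\big)^2}{\sigma_n^4+\frac{2\sigma_n^2}{\sqrt M}\sum_i\sigma_{v,i}^2G_{ii}+\sum_{i,j}\sigma_{v,i}^2\sigma_{v,j}^2|G_{ij}|^2}.$$

Since $\delta_M\to0$ almost surely, $G_{ii}\to P_id_i^{-\alpha}$ and $G_{ij}\to0$ for $i\ne j$. This proves (10). ∎
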